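# Mass lumping for splines without loss of order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth splines of any degree have a locally supported basis in which the mass matrix can be replaced by a positive diagonal matrix with no loss of convergence order. The basis depends only on the knots, and it gives a symmetric Galerkin method on curved multi-patch domains with variable density. A variant has a critical time step at least as large as that of the consistent mass. We also prove that row-sum lumping is limited to second order in every nonnegative basis. The construction extends to general spaces with a stable local basis, and to simplicial elements of every degree and dimension.

## 1. The problem and previous work

Explicit time stepping calls for a diagonal mass matrix. Spectral elements obtain one from Gauss–Lobatto quadrature. A counterpart for the smooth splines of isogeometric analysis has been sought since Cottrell, Reali, Bazilevs and Hughes [2] observed that row-sum lumping gives second-order frequencies, whatever the degree $p$. Voet and Sande [3] survey the problem and describe it as open. The best previous results known to me are the following.

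* **Banded and block lumping** (Voet, Sande and Buffa [4]) covers multi-patch domains and does not reduce the time step. It does not improve the second-order rate.
* **Dual-basis methods** [5–8], mostly based on the approximate duals of Chui, He and Stöckler [9], show optimal rates in experiments. Hiemstra et al. [8] interpret them through a polynomially exact mass matrix with banded inverse. Duality holds only in the parameter domain, however, and on curved geometries the schemes are nonsymmetric Petrov–Galerkin methods. Their extension to multi-patch and trimmed domains is listed as a difficulty in [3].
* **Interpolatory spline bases** [10, 3] give symmetric schemes with a diagonal mass. The observed rates are suboptimal and the basis functions have global support. Positivity of the masses depends on the choice of nodes.

We obtain locality, positivity, symmetry and the full order together, with proofs and with control of the time step (Theorems 1 and 2). Voet and Sande also note that a general proof of the second-order barrier is lacking, and they suggest that nonnegativity of the basis is its cause. Theorem 3 proves this.

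**The idea.** Egger and Radu [1] treat second-order edge elements for Maxwell's equations. They show that a lumped inner product needs only norm equivalence and a bound on its error when one argument is a polynomial (see also [11]). They obtain this bound by redesigning an interior bubble function, which does not affect neighbouring elements.

Smooth splines have no element bubbles, but a block of $2p+2$ cells contains at least $p+1$ B-splines that can serve as bubbles. Lemma 6 shows that such bubbles can absorb, exactly against polynomials, the error made by lumping the shared unknowns.

Building a local inner product from polynomial consistency and stability is also the principle of virtual elements [13]. Property (ii) below is analogous to the one-point quadrature property of coiflets [14].

## 2. Results

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. Put $(u,v)=\int_\Omega\rho uv$, with norm $\|\cdot\|$, where $\rho$ lies between positive constants. Let $a$ be a bounded, symmetric, coercive form on $\mathcal V=H^1_0(\Omega)$ or $H^1(\Omega)$. For a discrete space $V_h\subset H^1(\Omega)$ of degree $p\ge1$ and mesh size $h\le1$, put $V_h^0=V_h\cap\mathcal V$.

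We write $\|\cdot\|_k$ for the $H^k$ norm, taken patchwise if there are several patches, and $\mathbb P_k$ for polynomials of total degree at most $k$. Constants in $\lesssim$ and $\approx$ are independent of $h$.

We assume the usual estimates for the Ritz projection $R:\mathcal V\to V_h^0$:
$$\|u-Ru\|_1\lesssim h^p\|u\|_{p+1},\qquad \|u-Ru\|\lesssim h^{p+s}\|u\|_{p+1}.\tag{R}$$
These do not involve the mass matrix; see [15] for splines. Here $s\in[0,1]$. The first estimate implies the second with $s=0$, and full elliptic regularity gives $s=1$.

A *lumping* is a basis $\varphi_i$ together with masses $m_i>0$. It defines the inner product
$$m\Big(\sum v_i\varphi_i,\sum w_i\varphi_i\Big)=\sum m_iv_iw_i .$$
It is *local* if each support extends over a bounded number of cells and the supports have bounded overlap, uniformly in $h$.

The wave equation $(\ddot u,w)+a(u,w)=\int fw$ is discretised by
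$$m(\ddot u_h,w)+a(u_h,w)=\int_\Omega fw\quad(w\in V_h^0),\qquad u_h(0)=Ru(0),\quad \dot u_h(0)=R\dot u(0).$$
Let $\lambda_k$, $\lambda_k^h$ and $\tilde\lambda_k$ be the exact, consistent-mass and lumped eigenvalues. The critical leapfrog step is $2\tilde\lambda_{\max}^{-1/2}$.

We say that a lumping has **full order** if the following hold for small $h$.

* For each solution $u\in C^3([0,T];H^{p+1})$, uniformly in time,
$$\|u-u_h\|_1\lesssim h^p,\qquad \|u-u_h\|+\|\dot u-\dot u_h\|\lesssim h^{p+s}.$$
* If the eigenspace of $\lambda_k$ lies in $H^{p+1}$, then $|\tilde\lambda_k-\lambda_k|\lesssim h^{2p}$.

These are the rates of the consistent mass.

### The univariate basis

Let $S$ be the splines of degree $p$ on an open knot vector in $[0,1]$, with interior multiplicities at most $p$. Maximal smoothness is included. A *cell* is a nonempty knot interval.

**Theorem 1.** Suppose there are at least $2p+3$ cells, and adjacent cells have length ratio at most $\gamma$. Then $S$ has a basis $\varphi_i$, with coordinate functionals $\ell_i$, points $x_i\in[0,1]$ and weights $\mu_i>0$, such that:

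* **(i)** each $\varphi_i$ is supported in at most $8p+8$ consecutive cells;
* **(ii)** $q=\sum_i q(x_i)\varphi_i$ and $\int_0^1 q\varphi_i=\mu_iq(x_i)$ for all $q\in\mathbb P_p$;
* **(iii)** $\sum\mu_i\ell_i(v)^2\approx\int_0^1v^2$ on $S$, with constants depending only on $p$ and $\gamma$;
* **(iv)** $v(0)$ and $v(1)$ are among the coordinates.

There is also an $N=N(p,\gamma)$ with the following property. If there are more than $N$ cells and any two have length ratio at most $\gamma$, then, with $4N$ in place of $8p+8$, one can have in addition

* **(v)** $\sum\mu_i\ell_i(v)^2\ge\int_0^1v^2$ on $S$.

The basis is not interpolatory, and the points $x_i$ may repeat. The coordinates act as point values on polynomials, and this is all we need.

### Multi-patch domains

Let $\bar\Omega$ be a finite union of patches $F([0,1]^d)$. On each patch, $F$ is a smooth diffeomorphism, $W>0$ is a smooth NURBS weight function, and $\rho\circ F$ is smooth. A patch whose geometry map has interior knots is split along them. Each patch carries $d$ knot vectors as in Theorem 1, and $h$ is the largest cell length.

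The patches are conforming. They meet along common faces of any dimension, where the parametrisations, weight functions and knot vectors agree up to a permutation of the parameters.

The space $V_h$ consists of the continuous $v$ such that $W\cdot(v\circ F)$ is a tensor-product spline on each patch. Take tensor products of the functions, points and weights of Theorem 1, using the same basis for equal knot vectors. By (iv), the functions $(\varphi_i/W)\circ F^{-1}$ glue across patches just as NURBS do, and a subset of them spans $V_h^0$. Define
$$m_i=\sum_{\text{patches containing index }i}\mu_i\,\omega(x_i),\qquad \omega=\frac{(\rho\circ F)\,|\det DF|}{W^2}.\tag{1}$$

**Theorem 2.**

* **(a)** The lumping (1) is local, and $m(v,v)\approx\|v\|^2$.
* **(b)** It has full order. Moreover, $|\tilde\lambda_k-\lambda_k^h|\lesssim h^{2p+2s}$ whenever the eigenspace lies in $H^{p+1}$.
* **(c)** If (v) holds, then $m(v,v)\ge(1-Ch)\|v\|^2$, with $C=0$ when $\omega$ is constant on each patch.
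* **(d)** If $W=1$, the basis is a partition of unity. For small $h$, (a) and (b) then also hold with the ordinary row sums $m_i=\int_\Omega\rho\varphi_i$.
* **(e)** For each $\varepsilon>0$, without assuming (v), there is another local lumping of $V_h^0$ that satisfies (b) and
$$\|v\|^2\le m(v,v)\le(1+\varepsilon)\|v\|^2 .$$
Hence $\lambda_k^h/(1+\varepsilon)\le\tilde\lambda_k\le\lambda_k^h$ for every $k$. This basis depends on $\varepsilon$ and $\omega$.

For $s=1$, part (b) says that lumping does not change even the leading $h^{2p}$ term of the eigenvalue error.

The stiffness matrix can stay in B-spline form. In B-spline coordinates, the inverse of the mass matrix (1) is $B\,\mathrm{diag}(m_i^{-1})B^{\mathsf T}$, where $B$ is patchwise a Kronecker product of banded matrices. A time step therefore costs $O(\dim V_h)$ operations and needs no linear solve.

The next result shows that sign changes in the basis cannot be avoided.

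**Theorem 3.** In the same setting, let $W=1$ and $\mathcal V=H^1_0(\Omega)$, and let all cells have length at least $h/\gamma$. Let $b_i$ be any basis of $V_h$ with $b_i\ge0$ and $\sum b_i=1$, and take $m_i=\int\rho b_i$. Then
$$1/\tilde\lambda_k\ \ge\ 1/\lambda_k^h+ch^2\qquad\text{for all }k,$$
where $c>0$ does not depend on the basis. In particular, if $p\ge2$ and the eigenspace lies in $H^{p+1}$, then $\lambda_k-\tilde\lambda_k\gtrsim h^2$ for small $h$.

### Beyond tensor products

The last two results need no smoothness of $\rho$.

**Theorem 4.** Let $V_h\supset\mathbb P_p$ have a basis $b_i$. Suppose there are open balls $B_i$ of radius $\gamma h$, centred in $\bar\Omega$, such that:

* $|b_i|\le\gamma$, $b_i=0$ outside $B_i$, and no point lies in more than $\gamma$ balls;
* $|v_i|\le\gamma h^{-d/2}\|v\|_{L^2(B_i\cap\Omega)}$ for all $v=\sum v_ib_i$;
* $V_h^0$ is obtained by setting to zero some coefficients $v_i$ with $B_i\not\subset\Omega$ (possibly none).

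Then, for small $h$, $V_h^0$ has a full-order lumping with supports of diameter $O(h)$ and bounded overlap, and with $\|v\|^2\le m(v,v)\lesssim\|v\|^2$.

Examples are Lagrange elements of any degree on quasi-uniform simplicial meshes, with no enrichment, and extended B-splines [16] on trimmed domains with natural boundary conditions.

**Theorem 5.** On a shape-regular simplicial mesh, let $V_h$ consist of the continuous functions with $v|_K\in\mathbb P_p+b_K\mathbb P_{p-1}$, where $b_K$ is the product of the barycentric coordinates. For all $p$ and $d$, this space has a full-order lumping. Its coordinates are the Lagrange nodal values on element boundaries and $\dim\mathbb P_{p-1}$ further functionals per element.

According to Mulder [12], nodal mass-lumped elements are known up to degree 8 or 9 on triangles, 4 on tetrahedra and 3 on the 4-simplex. The smallest known tetrahedra of degrees 2, 3, 4 have 14, 32, 60 nodes [11, 12]. Theorem 5 uses 14, 30, 54 unknowns, although the interior ones are not point values.

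## 3. The completion lemma

In the applications, $D$ is a diagonal form in the shared unknowns, $X_0$ is the space of bubbles, and $Q$ is a space of polynomials.

**Lemma 6.** Let $(\cdot,\cdot)$ and $D$ be symmetric positive semidefinite forms on a finite-dimensional space $X$, such that $\|v\|_*^2=\|v\|^2+D(v,v)$ defines a norm. Let $X_0=\ker D$ and $n=\dim X_0$, and let $\Pi$ be the $(\cdot,\cdot)$-orthogonal projection onto $X_0$. Let $Q\subset X$ be a subspace. Assume that for some $A>0$ and $\beta\in(0,1]$, and all $q\in Q$, $v\in X$,
$$\text{(H1)}\ \ D(q,q)\le\tfrac12\|q\|^2,\qquad \text{(H2)}\ \ \|v-\Pi v\|^2\le A\,D(v,v),\qquad \text{(H3)}\ \ \|\Pi q\|\ge\beta\|q\|.$$
Then there is a linear map $\nu:X\to\mathbb R^n$ such that $m(v,w)=D(v,w)+\nu(v)\cdot\nu(w)$ satisfies
$$m(q,v)=(q,v),\qquad c(A,\beta)\|v\|_*^2\le m(v,v)\le4\|v\|_*^2,\tag{2}$$
with $c(A,\beta)>0$. If (H1) and (H2) hold with $A=1$, then (H3) holds with $\beta^2=\frac12$, and $m(v,v)\ge\|v\|^2$.

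*Proof.* Put $\langle v,w\rangle=(v,w)-D(v,w)$. This form may be indefinite, but $|\langle v,w\rangle|\le\|v\|_*\|w\|_*$. Let
$$Z=\{z\in X_0:(z,q)=0\text{ for all }q\in Q\},\qquad Y=Q+Z.$$
For $y=q+z\in Y$ we have $\|y\|^2=\|q\|^2+\|z\|^2$ and $D(y,y)=D(q,q)\le\frac12\|y\|^2$. Hence
$$\tfrac13\|y\|_*^2\le\langle y,y\rangle\le\|y\|^2\qquad(y\in Y).\tag{3}$$
The space $X_0$ is the orthogonal sum of $\Pi Q$ and $Z$. So $\Pi$ maps $Y$ onto $X_0$, and $\|\Pi y\|\ge\beta\|y\|$ by (H3). Thus $\dim Y=n$.

Choose a $\langle\cdot,\cdot\rangle$-orthonormal basis $y_1,\dots,y_n$ of $Y$, and set $\nu_j(v)=\langle v,y_j\rangle$. For $q\in Q\subset Y$ we get $\nu(q)\cdot\nu(v)=\langle q,v\rangle$, which is the identity in (2). By (3), $|\nu(v)|\le\sqrt3\|v\|_*$, which gives the upper bound.

For the lower bound, let $z=\Pi v$ and choose $y\in Y$ with $\Pi y=z$. Then
$$\|z\|^2=(z,y)=\langle z,y\rangle\le|\nu(z)|\,\|y\|\le\beta^{-1}|\nu(z)|\,\|z\|.$$
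Therefore $\beta\|z\|_*\le|\nu(v)|+\sqrt3\|v-z\|_*$. Also $\|v-z\|_*^2\le(A+1)D(v,v)$ by (H2). These two estimates give the lower bound.

Now let $A=1$. Then $\|q-\Pi q\|^2\le D(q,q)\le\frac12\|q\|^2$, which gives (H3). By (H2), $\langle v,v\rangle\le0$ on $\ker\Pi$, a subspace of codimension $n$. So $\langle\cdot,\cdot\rangle$ is not positive definite on any subspace of dimension $n+1$.

The vector $e=v-\sum\nu_j(v)y_j$ is $\langle\cdot,\cdot\rangle$-orthogonal to $Y$. Hence $\langle e,e\rangle\le0$, since otherwise $Y+\mathbb Re$ would be such a subspace. Finally, $m(v,v)-\|v\|^2=-\langle e,e\rangle\ge0$. ∎

By (2) and symmetry,
$$|m(v,w)-(v,w)|\le4\|v-q\|_*\|w-q'\|_*\qquad(q,q'\in Q).\tag{4}$$

## 4. Proof of Theorem 1

We use standard facts about B-splines [17].

**Step 1: blocks.** Let $N\ge2p+2$ and $\tau>0$; both are fixed in Step 2. Mark the first cell, the last cell, and intermediate cells so that the indices of consecutive marked cells differ by a number in $[N,2N)$. Cut $[0,1]$ at the midpoints of the intermediate marked cells, and call the pieces *blocks*.

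Let $K$ be a block with marked cells $T,T'$ at its ends, and put $K^+=K\cup T\cup T'$. Then $|K^+|\le2|K|$ and $|T|+|T'|\le2|K|$.

On each cell, $p+1$ consecutive B-splines are active, and their index range shifts by at least one from each cell to the next. So the ranges for $T$ and $T'$ are disjoint, and $n_K\ge p+1$ B-splines lie between them. We call these the *inner* B-splines of $K$.

In each marked cell, take $p+1$ equispaced points $y_{T,k}$, including the endpoints. Define
$$J(f)=\tau|T|\sum_kf(y_{T,k})+\tau|T'|\sum_kf(y_{T',k}).$$
We apply Lemma 6 with
$$X=S|_{K^+},\qquad (v,w)=\int_Kvw,\qquad D(v,w)=J(vw),\qquad Q=\mathbb P_p.$$
Since $K$ contains at least half of $T$ and of $T'$, each $v\in X$ is determined by $v|_K$, and $D(v,v)\le C(p)\tau\int_Kv^2$. By local linear independence, $X_0$ is spanned by the inner B-splines.

**Step 2: the hypotheses.** For $f\in\mathbb P_{2p+2}$ we have $\max_{K^+}|f|\le C(p)|K|^{-1}\int_K|f|$. So there is $c_p>0$ such that the condition
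$$\tau(|T|+|T'|)\le c_p|K|\tag{5}$$
implies
$$J(|f|)\le\tfrac12\int_K|f|\qquad(f\in\mathbb P_{2p+2}).\tag{6}$$
In particular, (5) implies (H1).

The B-spline coefficients of $v$ active on $T$ are values of the blossom of $v|_T$ at knots within distance $C(p,\gamma)|T|$ of $T$. They are therefore bounded by $C(p,\gamma)\max_k|v(y_{T,k})|$. The corresponding B-splines are bounded by 1 and have supports of length at most $C(p,\gamma)|T|$. The same holds for $T'$. Subtracting from $v$ the inner part of its expansion gives (H2) with $A=C_1/\tau$, where $C_1=C_1(p,\gamma)$ does not depend on $N$.

*The quasi-uniform case.* Take $\tau=C_1$ and $N\ge\max(2p+2,\,2\gamma C_1/c_p)$. Since $|K|$ is at least $N$ times the smallest cell length, (5) holds. Lemma 6 applies with $A=1$.

*The general case.* Take $N=2p+2$ and $\tau=c_p/2$, so that (5) holds. It remains to check (H3).

Suppose $q\in\mathbb P_p$ is orthogonal to $p+1$ consecutive inner B-splines, with knots $t_i,\dots,t_{i+2p+1}$. Choose $f\in\mathbb P_{2p+1}$ with $f^{(p+1)}=q$. B-splines are the Peano kernels of divided differences, so
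$$[t_j,\dots,t_{j+p+1}]f=0\qquad(j=i,\dots,i+p).$$
The divided differences of higher order on consecutive knots then vanish too. Newton's formula on these $2p+2$ knots is exact for $f$, and gives $f\in\mathbb P_p$. Hence $q=0$, and $\Pi$ is injective on $Q$.

After scaling $K$ to unit length, there are finitely many multiplicity patterns, and the cell lengths range over a compact set of positive values. Continuity now gives (H3) with $\beta=\beta(p,\gamma)>0$.

**Step 3: the points.** Put $L(f)=\int_Kf-J(f)$. By (6), $L(f)\ge\frac12\int_Kf$ for every $f\in\mathbb P_{2p+2}$ that is nonnegative on $K$. Thus $L(fg)$ is an inner product on $\mathbb P_{p+1}$, and $L$ has a $(p+1)$-point Gauss rule, exact on $\mathbb P_{2p+1}$.

Let $l_j$ be the Lagrange polynomials of its nodes. Applying $L$ to $(x-\min K)l_j^2$ and $(\max K-x)l_j^2$ shows that the nodes lie in $K$. The weights satisfy $L(l_j^2)\ge\frac12\int_Kl_j^2\gtrsim|K|$.

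Replace one node by $n_K-p$ copies that share its weight equally. This gives a rule with $n_K$ nodes $z_j$ and weights $g_j$. Consider the two linear maps $\mathbb P_p\to\mathbb R^{n_K}$ given by
$$q\mapsto\nu(q),\qquad q\mapsto\big(\sqrt{g_j}\,q(z_j)\big)_j .$$
Both images of $q$ have squared length $L(q^2)$. So an orthogonal matrix $O$ carries the first map to the second.

To $K$ we attach two kinds of functionals, indexed together by $i\in I_K$:

* the values $v(y_{T,k})$, with point $y_{T,k}$ and weight $\tau|T|$, and likewise for $T'$;
* the functionals $(O\nu(v))_j/\sqrt{g_j}$, with point $z_j$ and weight $g_j$.

Call these $\ell_i$, with points $x_i\in K^+$ and weights $\mu_{K,i}\approx|K|$. The form of Lemma 6 is then $\sum_{I_K}\mu_{K,i}\ell_i(v)\ell_i(w)$. Consequently,
$$\sum_{I_K}\mu_{K,i}\ell_i(v)^2\approx\int_Kv^2,\tag{7}$$
$$\ell_i(q)=q(x_i),\qquad\sum_{I_K}\mu_{K,i}q(x_i)\ell_i(v)=\int_Kqv\qquad(q\in\mathbb P_p),\tag{8}$$
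$$\sum_{I_K}\mu_{K,i}f(x_i)=\int_Kf\qquad(f\in\mathbb P_{2p+1}).\tag{9}$$
In the quasi-uniform case, the left side of (7) is at least the right side.

**Step 4: assembly.** Adjacent blocks share the functionals of their common marked cell. Put $\mu_i=\sum_K\mu_{K,i}$.

There are $p+1$ functionals per marked cell and $n_K$ more per block. Their total number is therefore the number of B-splines. By (7) they have no common kernel, so they form a basis of $S^*$. Let $\varphi_i$ be the dual basis.

By (7), $\varphi_i$ vanishes on $K$ unless $i\in I_K$. Its support thus lies in at most two adjacent blocks, which gives (i). Summing (8) and (7) over the blocks gives (ii), (iii) and (v). Finally, 0 and 1 are among the points $y_{T,k}$, which gives (iv). ∎

## 5. From consistency to convergence

Write $\sigma(v,w)=m(v,w)-(v,w)$.

**Proposition 7.** Assume (R) and $m(v,v)\approx\|v\|^2$. Suppose that for some $r\in\{p,p+1\}$, all $u\in H^{p+1}$ and all $v,w\in V_h^0$,
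$$|\sigma(v,w)|\lesssim\big(h^{p+1}\|u\|_{p+1}+\|u-v\|\big)\|w\|_1,\tag{C1}$$
$$|\sigma(v,v)|\lesssim\big(h^{r}\|u\|_{p+1}+\|u-v\|\big)^2,\tag{C2}$$
$$|\sigma(v,v)|\lesssim h^2\|v\|_1^2.\tag{C3}$$
Then the lumping has full order. For eigenspaces in $H^{p+1}$ we also have $|\tilde\lambda_k-\lambda_k^h|\lesssim\eta^2$, where $\eta=h^{\min(r,p+s)}$.

*Proof. The wave equation.* We follow the energy argument of [1]. The function $\theta=u_h-Ru$ has zero initial data and satisfies
$$m(\ddot\theta,w)+a(\theta,w)=\mathcal F(w),\qquad \mathcal F(w)=(\ddot u-R\ddot u,w)-\sigma(R\ddot u,w).$$
By (R) and (C1), $|\mathcal F(w)|+|\dot{\mathcal F}(w)|\lesssim h^{p+s}\|w\|_1$. Test with $\dot\theta$ and integrate by parts in time:
$$m(\dot\theta,\dot\theta)+a(\theta,\theta)=2\mathcal F(\theta)-2\int_0^t\dot{\mathcal F}(\theta)\lesssim h^{p+s}\max_{[0,T]}\|\theta\|_1 .$$
Hence $\|\dot\theta\|+\|\theta\|_1\lesssim h^{p+s}$. Together with (R), this gives the stated estimates.

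*Eigenvalues.* By (C3) and the min–max principle, $|1/\tilde\lambda_j-1/\lambda_j^h|\lesssim h^2$. By (R) and density, $\lambda_j^h\to\lambda_j$. So $\tilde\lambda_j\to\lambda_j$ for each $j$.

Let $\lambda=\lambda_k$ have eigenspace $E\subset H^{p+1}$, and put $\mathcal J=\{j:\lambda_j=\lambda\}$. For small $h$,
$$|\tilde\lambda_j-\lambda|\gtrsim\tilde\lambda_j\gtrsim1\qquad\text{for all }j\notin\mathcal J.\tag{10}$$
Take $u\in E$ with $\|u\|=1$. Expand $v=Ru=\sum c_j\tilde u_j$ in $m$-orthonormal lumped eigenfunctions. The residual
$$a(v,w)-\lambda m(v,w)=\lambda(u-v,w)-\lambda\sigma(v,w)$$
is $O(\eta)\|w\|_1$. The functions $\tilde\lambda_j^{-1/2}\tilde u_j$ are $a$-orthonormal, so $\sum_j(\tilde\lambda_j-\lambda)^2c_j^2/\tilde\lambda_j\lesssim\eta^2$. By (10),
$$\sum_{j\notin\mathcal J}\big(1+|\tilde\lambda_j-\lambda|\big)c_j^2\lesssim\eta^2.$$
Put $\mathcal B(u)=a(u-Ru,u-Ru)\lesssim h^{2p}$. Since $u$ is an eigenfunction,
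$$\sum_j(\tilde\lambda_j-\lambda)c_j^2=a(v,v)-\lambda m(v,v)=\mathcal B(u)-\lambda\|u-v\|^2-\lambda\sigma(v,v).$$
Using (R) and (C2), we obtain, uniformly in $u$,
$$\sum_{j\in\mathcal J}(\tilde\lambda_j-\lambda)c_j^2=\mathcal B(u)+O(\eta^2),\qquad\sum_{j\in\mathcal J}c_j^2=1+O(\eta).$$
So the linear map $u\mapsto(c_j)_{j\in\mathcal J}$ is an isomorphism $E\to\mathbb R^{\mathcal J}$. The quotient of the two sums is $\mathcal B(u)+O(\eta^2)$, because $h^{2p}\le\eta$.

By min–max, the numbers $\tilde\lambda_j-\lambda$ with $j\in\mathcal J$ equal the ordered eigenvalues of the quadratic form $\mathcal B$ on $E$, up to $O(\eta^2)$. The same argument with $\sigma=0$ applies to $\lambda_j^h-\lambda$. Both eigenvalue estimates follow. ∎

## 6. Proof of Theorem 2

We work in the parameter domain of each patch and identify $v$ with $W\cdot(v\circ F)$. Sobolev norms change by bounded factors, and the mass form becomes $\int\omega vw$.

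Let $K$ now be a product of blocks, and $K^+$ the product of their enlargements. Then $\operatorname{diam}K^+\lesssim h$. Properties (7)–(9) pass to tensor products. For (7) and its one-sided version, this uses the monotonicity of Kronecker products of positive semidefinite matrices. The form $m$ is the sum of the forms
$$m_K(v,w)=\sum_{I_K}\mu_{K,i}\,\omega(x_i)\ell_i(v)\ell_i(w).$$

**Parts (a) and (c).** These follow from (i) and (7), since $\omega$ is bounded below and varies by $O(h)$ on $K^+$.

**Part (b).** Put $\sigma_K(v,w)=m_K(v,w)-\int_K\omega vw$. We claim that for $q\in\mathbb P_p$,
$$\begin{aligned}|\sigma_K(v,w)|&\lesssim\|v\|_K\|w\|_K,\\ |\sigma_K(q,w)|&\lesssim h^{p+1}\|q\|_{p,K}\|w\|_K,\\ |\sigma_K(q,q)|&\lesssim h^{2p+2}\|q\|_{p,K}^2.\end{aligned}\tag{11}$$
The first bound follows from (7). For the others, note that every derivative of $q$ is bounded on $K^+$ by $C|K|^{-1/2}\|q\|_{p,K}$. This follows by applying an affine scaling argument to that derivative.

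Let $\pi\in\mathbb P_p$ be the Taylor polynomial of $\omega q$ at a point of $K$. By (8),
$$\sigma_K(q,w)=\sum_{I_K}\mu_{K,i}(\omega q-\pi)(x_i)\ell_i(w)-\int_K(\omega q-\pi)w.$$
On $K^+$ we have $|\omega q-\pi|\lesssim h^{p+1}|K|^{-1/2}\|q\|_{p,K}$. Cauchy–Schwarz and (7) give the second bound.

By (8), $\sigma_K(q,q)$ is the error of the positive rule (9) applied to $\omega q^2$. Taylor expansion to degree $2p+1$ gives the third bound.

Define
$$e(v)^2=\sum_K\inf_{q\in\mathbb P_p}\big(h^{p+1}\|q\|_{p,K}+\|v-q\|_K\big)^2.$$
Writing $v=q+(v-q)$ on each $K$ and using (11), we get
$$|\sigma(v,w)|\lesssim e(v)\|w\|,\qquad|\sigma(v,v)|\lesssim e(v)^2.\tag{12}$$
On a convex set $K$, each $u\in H^{p+1}$ has an approximation $q\in\mathbb P_p$ with
$$|u-q|_{j,K}\le C(p,d)(\operatorname{diam}K)^{p+1-j}|u|_{p+1,K}\qquad(0\le j\le p);$$
see [18]. Choosing this $q$, or alternatively the mean of $v$ on $K$, gives
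$$e(v)\lesssim h^{p+1}\|u\|_{p+1}+\|u-v\|,\qquad e(v)\lesssim h\|v\|_1.\tag{13}$$
Thus (C1)–(C3) hold with $r=p+1$, and Proposition 7 applies.

**Part (d).** By (ii), $\sum\varphi_i=1$. The local masses are now $\int_K\omega\varphi_i$. By (7), $\int_K|\varphi_i|\lesssim|K|$. Let $\pi\in\mathbb P_p$ be the Taylor polynomial of $\omega$. By (8),
$$\int_K\omega\varphi_i-\mu_{K,i}\omega(x_i)=\int_K(\omega-\pi)\varphi_i-\mu_{K,i}(\omega-\pi)(x_i)=O(h^{p+1})\mu_{K,i}.$$
So positivity, norm equivalence and the first two bounds in (11) persist for small $h$.

For the third bound, put $f=q^2$ and $If=\sum_{I_K}f(x_i)\varphi_i$. The error to be estimated is
$$\int_K\omega(If-f)=\int_K(\omega-\pi)(If-f)+\int_K\pi(If-f).$$
Since $I$ reproduces $\mathbb P_p$ on $K$, we have $\int_K|If-f|\lesssim h^{p+1}\|q\|_{p,K}^2$. The first term is therefore $O(h^{2p+2})\|q\|_{p,K}^2$. By (8), the second term is the error of the rule (9) applied to $\pi f$, which obeys the same bound. The proof of (b) now applies unchanged.

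**Part (e).** Scale the basis of $V_h^0$ to be $m$-orthonormal, and let $G$ be its Gram matrix for $(\cdot,\cdot)$. By (a), the spectrum of $G$ lies in a fixed interval $[1/\Lambda,\Lambda]$. On this interval, the function
$$t(x)=\frac{x^{-1/2}-(3-x)/2}{(x-1)^2}$$
extends continuously to $x=1$. Choose a polynomial $t_\delta$ with $t-\delta\le t_\delta\le t$, and put $g(x)=(3-x)/2+(x-1)^2t_\delta(x)$. Then $0\le x^{-1/2}-g(x)\le\delta(x-1)^2$. For small $\delta=\delta(\varepsilon,\Lambda)$ we have $g>0$ and
$$0\le g(x)^{-2}-x\le\min\{\varepsilon x,\ (x-1)^2\}.$$

Take the basis $\psi_j=\sum_ig(G)_{ij}\varphi_i$, with unit masses. It is local, because $G$ couples only indices that share a box $K$, and $\deg g$ does not depend on $h$.

If $v$ has $\varphi$-coordinates $c$, the new mass error is $\sigma'(v,v)=c^{\mathsf T}(g(G)^{-2}-G)c$. This lies between $0$ and $\varepsilon\|v\|^2$. Moreover, by (12),
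$$\sigma'(v,v)\le|(G-\mathrm{Id})c|^2=\sup_{0\ne w\in V_h^0}\frac{\sigma(v,w)^2}{m(w,w)}\lesssim e(v)^2.$$
Now (13) gives (C2) and (C3) with $r=p+1$. Cauchy–Schwarz for the semidefinite form $\sigma'$ gives (C1). ∎

## 7. Proof of Theorem 3

The argument combines Glaeser's inequality with the Cramér–Rao bound. For $v=\sum v_ib_i$,
$$\sigma(v,v)=\int_\Omega\rho\sum_ib_i(x)\big(v_i-v(x)\big)^2\,dx.$$

Map one tensor-product cell to $[0,1]^d$. There $b_i$ is a nonnegative polynomial of bounded degree. By norm equivalence, the number $M_i=C(p,d)\int_{[0,1]^d}b_i$ bounds both $4|\nabla b_i|$ and the norm of the Hessian of $b_i$. Indices with $M_i=0$ can be ignored.

Let $x\in[\frac14,\frac34]^d$. The point $x-\nabla b_i(x)/M_i$ lies in the cube, so $b_i$ is nonnegative there. Taylor's formula then gives $|\nabla b_i(x)|^2\le2M_ib_i(x)$.

We have $\sum\nabla b_i=0$ and $\sum M_i=C(p,d)$. By Cauchy–Schwarz,
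$$|\nabla v(x)|^2=\Big|\sum_i(v_i-v(x))\nabla b_i(x)\Big|^2\le2C(p,d)\sum_ib_i(x)(v_i-v(x))^2.$$
Integrate over $[\frac14,\frac34]^d$. For polynomials of bounded degree, the $L^2$ norms on this cube and on $[0,1]^d$ are equivalent. Scaling back and summing over the cells gives
$$\sigma(v,v)\gtrsim h^2\int_\Omega|\nabla v|^2\gtrsim h^2a(v,v)\qquad(v\in V_h^0).$$
The min–max principle for $m(v,v)/a(v,v)$ gives the first claim. The second follows because $\lambda_k^h-\lambda_k=O(h^{2p})$. ∎

## 8. Proofs of Theorems 4 and 5

**Proof of Theorem 4.** Let $H=Nh$, where $N\ge2\gamma$ is fixed below. Choose a maximal $H$-separated set of points $z_K\in\Omega$, and let $K$ be the intersection of $\Omega$ with the open Voronoi cell of $z_K$. Then
$$\Omega\cap B(z_K,H/2)\subset K\subset B(z_K,H).$$
By the cone condition, $K$ contains a ball of radius $cH$ when $H$ is small. The sets $K^+=\Omega\cap B(z_K,2H)$ have bounded overlap.

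Put $I_K=\{i:B_i\cap K\ne\emptyset\}$. Call $i\in I_K$ *inner* if $B_i\subset K$, and *shared* otherwise. An inner index belongs to only one set $I_K$.

Every shared ball meets $\partial K$. This boundary lies in the union of $\partial\Omega\cap\bar B(z_K,H)$ and the boundary of a convex set of diameter at most $4H$. Its $2\gamma h$-neighbourhood therefore has volume at most $ChH^{d-1}$. By bounded overlap, $K$ has at most $CN^{d-1}$ shared indices. Until $N$ is fixed, constants do not depend on it.

Apply Lemma 6 to the coefficient space $X=\mathbb R^{I_K}$, with
$$(v,w)=\int_K\rho vw,\qquad D(v,w)=\tau h^d\sum_{i\text{ shared}}v_iw_i,$$
and with $Q$ the coefficient vectors of $\mathbb P_p$. Then $\|\cdot\|_*$ is a norm, because the inner basis functions are independent and vanish outside $K$.

By the first hypothesis, we can fix $\tau$ so that $\|\sum v_ib_i\|^2\le\tau h^d\sum v_i^2$ for all coefficient vectors. Then (H2) holds with $A=1$.

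For $q\in\mathbb P_p$ and $i\in I_K$, the second hypothesis gives $|q_i|\le C\sup_{K^+}|q|\le CH^{-d/2}\|q\|_K$. Hence
$$D(q,q)\le Ch^dN^{d-1}H^{-d}\|q\|_K^2=CN^{-1}\|q\|_K^2.$$
Fix $N$ so large that (H1) holds.

Let $m$ be the sum of the resulting forms $m_K$. By Lemma 6, (4) and the second hypothesis,
$$0\le\sigma(v,v)\lesssim\sum_K\inf_{q\in\mathbb P_p}\|v-q\|_{K^+}^2.\tag{14}$$

The form $m$ is a positively weighted sum of squares of the shared coefficients and of the components of the maps $\nu_K$. There are exactly $\dim V_h$ of these functionals, and $m$ is definite. So they are the coordinates of a basis.

Since $m_K(v,v)\ge\|v\|_K^2$, a basis function vanishes on $K$ unless its coordinate occurs in $m_K$. This proves locality. The coefficients that define $V_h^0$ are shared, so a subset of the new basis spans $V_h^0$.

Taking $q=0$ in (14) gives norm equivalence. Sobolev extension from $\Omega$ and polynomial approximation on the balls $B(z_K,2H)$ give (C2) with $r=p+1$, and (C3). Cauchy–Schwarz for $\sigma\ge0$ gives (C1). Proposition 7 completes the proof. ∎

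**Proof of Theorem 5.** On each simplex $K$, apply Lemma 6 with
$$X=\mathbb P_p+b_K\mathbb P_{p-1},\quad Q=\mathbb P_{p-1},\quad (v,w)=\int_K\rho vw,\quad D(v,w)=\tau|K|\sum_yv(y)w(y),$$
where $y$ runs over the degree-$p$ Lagrange nodes on $\partial K$. Then $X_0=b_K\mathbb P_{p-1}$.

Norm equivalence on the reference simplex gives (H1) for a small fixed $\tau$. It also gives (H2) and $\|v\|_*\approx\|v\|_K$. For (H3), note that $b_Kq\in X_0$, $(q,b_Kq)\gtrsim\|q\|_K^2$ and $\|b_Kq\|_K\le\|q\|_K$.

The nodal values and the components of $\nu_K$ are $\dim X$ functionals, and by (2) they are unisolvent. Sharing the nodal values gives continuity, and the assembled form is diagonal in these coordinates. By (4),
$$|\sigma(v,w)|\lesssim \bar e(v)\,\bar e(w),\qquad \bar e(v)^2=\sum_K\inf_{q\in\mathbb P_{p-1}}\|v-q\|_K^2.$$
We have $\bar e(v)\lesssim h^p\|u\|_{p+1}+\|u-v\|$ and $\bar e(w)\lesssim h\|w\|_1$. So (C1)–(C3) hold with $r=p$, and Proposition 7 applies. As in [1], the last power of $h$ in (C1) comes from the derivative of the test function. ∎

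## 9. Scope

The results concern $h$-refinement at fixed degree, with stiffness and load integrated exactly. I have not estimated how the constants grow with $p$, or how large the blocks in (v) and Theorem 4 must be. No numerical experiments are reported, so the practical efficiency of these bases remains to be tested.
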